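\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A dimension count for higgledy-piggledy subspaces and uniform subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fancsali and Sziklai constructed $(k+1)(d-k)+1$ higgledy-piggledy $k$-subspaces in $\PG(d,\F)$ for $|\F|>(k+1)(d-k)$, and showed that this is optimal over algebraically closed fields. The main step is to prove that certain subspaces of rank $r$ in $\F^{r+s}$ form a weak $(s,rs)$ subspace design. Earlier proofs count the roots of a determinant.

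We prove this step by solving one underdetermined linear system and reading off $s+1$ independent vectors in a space of rank $s$. The argument needs no Pl\"ucker relations, Wronskians, degree estimates or root multiplicities. It gives the strong design property directly, in every characteristic, and treats the tangents, diverted tangents and secants of the moment curve together. Short proofs of the lower bounds are included.
\end{abstract}

\section{Introduction}

H\'eger, Patk\'os and Tak\'ats~\cite{HPT} looked for small sets of lines that cut a spanning set of points out of every hyperplane, and called such lines higgledy-piggledy. Fancsali and Sziklai studied these sets in~\cite{FS14} and passed from lines to $k$-subspaces in~\cite{FS16}. This note gives a simpler proof of the main result of the latter paper. Numbered references to~\cite{FS16} follow its arXiv version of September 2014.

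We work with linear subspaces and call their linear dimension \emph{rank}. Put
\[
r=k+1\ge1,\qquad s=d-k\ge1,\qquad m=r+s=d+1.
\]
The $k$-subspaces of $\PG(d,\F)$ are then the subspaces of rank $r$ in $\F^m$. Two subspaces \emph{meet} if they share a nonzero vector. Coordinates are numbered $0,\dots,m-1$, and $e_0,\dots,e_{m-1}$ is the standard basis.

\subsection{Higgledy-piggledy subspaces}

\begin{definition}
A set $\HH$ of subspaces of rank $r$ in $\F^m$ is \emph{higgledy-piggledy} if every subspace $\Pi$ of rank $s+1$ is spanned by the intersections $\Pi\cap H$, $H\in\HH$. A \emph{transversal} of $\HH$ is a subspace of rank $s$ that meets all its members.
\end{definition}

\begin{theorem}[Fancsali--Sziklai]\label{thm:main}
Let $L=\sum_{j=1}^{r}\left\lfloor\frac{s+j-1}{j}\right\rfloor$.
\begin{enumerate}
\item[(a)] Every higgledy-piggledy set has more than $\min\{|\F|,L\}$ members.
\item[(b)] If $\F$ is algebraically closed, every such set has more than $rs$ members.
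\item[(c)] If $|\F|>rs$, there is such a set with $rs+1$ members. In particular, the bound in (b) is tight.
\end{enumerate}
\end{theorem}

Most of the work in~\cite{FS16} goes into (c), and this is the part for which we have a new argument. For (a), (b) and the next lemma we give the arguments of~\cite{FS16} in compressed form.

\begin{remark}\label{rem:field}
The hypothesis $|\F|>rs$ is the one under which (c) is proved in~\cite[Lemma~27 and Corollary~28]{FS16}. The closing summary of that paper lists the conclusion under the weaker assumption $|\F|>r+s$, and it is quoted in that form in~\cite{Den}. The construction has only $|\F|$ members, however, so it cannot supply $rs+1$ subspaces when $|\F|\le rs$. We do not claim (c) in that range.
\end{remark}

\begin{lemma}\label{lem:trans}
A set $\HH$ without a transversal is higgledy-piggledy. The converse holds if $\HH$ is finite and $|\HH|\le|\F|$.
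\end{lemma}
\begin{proof}
A subspace $\Pi$ of rank $s+1$ meets every $H\in\HH$. If the intersections do not span $\Pi$, then a hyperplane of $\Pi$ containing them is a transversal.

Conversely, let $W$ be a transversal of $\HH\ne\emptyset$. The subspaces $W+H$ are proper, so some vector $v$ lies in none of them. Indeed, over $\F_q$ they cover at most $1+q(q^{m-1}-1)<q^m$ vectors, and over an infinite field a product of nonzero linear forms does not vanish everywhere. Then $\Pi=W+\langle v\rangle$ has rank $s+1$, and each $\Pi\cap H$ lies in $W$.
\end{proof}

\subsection{Uniform subspace designs}

\begin{definition}
A family $(H_t)$ of subspaces of rank $r$ is an $r$-uniform \emph{weak $(s,A)$ subspace design} if each subspace $W$ of rank $s$ meets $H_t$ for at most $A$ indices $t$. It is a \emph{strong} one if $\sum_t\rank(W\cap H_t)\le A$ for each such $W$.
\end{definition}

A strong design is also a weak one, and any $A+1$ members of a weak design have no transversal. So (c) calls for a design with $A=rs$. Guruswami and Kopparty~\cite{GK} built strong designs with a slightly larger $A$. Fancsali and Sziklai reached the weak parameter $rs$ by an induction through the Pl\"ucker relations, and the strong parameter $rs$ by a further determinant argument, under conditions on the field.

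The shortest earlier proof known to us uses the folded Wronskian. It is due to Forbes, Saptharishi and Shpilka~\cite{FSS} for weak designs, refining~\cite{FSh}, and to Forbes and Guruswami~\cite{FG} for strong designs, refining~\cite{GK}. See also~\cite{BCDZ} and the recent overview in~\cite{GRSZ}. That proof attaches to $W$ a determinant which is a polynomial in $t$. It then shows that this polynomial is nonzero, bounds its degree from above, bounds its order at $0$ from below, and proves that the rank of each intersection is at most the multiplicity of the corresponding root.

In Section~\ref{sec:constr} we keep only the leading-term idea of the first of these four steps. The determinant and the other three steps are replaced by the observation that $W^r$ has rank $rs$. To our knowledge this proof is new, although its ingredients have precedents. The use of a general code in the construction appears in~\cite{FSS} and, in the language of Pl\"ucker coordinates, in~\cite{FS16}. Bounding the rank of an array by its first nonzero diagonal, when the diagonals are codewords, is the idea of Roth's array codes~\cite{Roth}, also used in~\cite{FSh}. The vectors $(w,tw,\dots,t^{r-1}w)$ that we add up are suggested by the companion linearization of matrix polynomials~\cite{GLR}. No result of these works is assumed.

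\subsection{Lower bound over arbitrary fields}

\begin{lemma}\label{lem:L}
If $|\HH|\le L$, then $\HH$ has a transversal.
\end{lemma}
\begin{proof}
Split $\HH$ into classes $\HH_1,\dots,\HH_r$ with $j|\HH_j|\le s+j-1$. We choose subspaces $\F^m=V_r>\dots>V_0$ with $\rank V_j=s+j$. Given $V_j$, pick for each $H\in\HH_j$ a subspace $H'\le H\cap V_j$ of rank $j$. These span a space of rank at most $s+j-1$, so they lie in a hyperplane $V_{j-1}$ of $V_j$. In the end $V_0$ meets every such $H'$, because both lie in $V_{j-1}$ and their ranks add up to $s+j$.
\end{proof}

Lemmas~\ref{lem:trans} and~\ref{lem:L} prove Theorem~\ref{thm:main}(a).

\section{Lower bound over algebraically closed fields}

This bound goes back to Clark and Shekhtman~\cite{CS}, who showed that over an algebraically closed field the smallest set without a transversal has $rs+1$ members. As in~\cite{FS16}, we use two textbook facts about such fields~\cite[Lectures~6 and~11]{Har}. First, the points $[w_1\wedge\dots\wedge w_s]$, with $w_1,\dots,w_s$ independent in $\F^m$, form a projective variety of dimension $rs$, the Grassmannian. Second, a projective variety of dimension $n$ has a point in common with any $n$ hyperplanes.

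\begin{lemma}\label{lem:closed}
If $\F$ is algebraically closed and $|\HH|\le rs$, then $\HH$ has a transversal.
\end{lemma}
\begin{proof}
A subspace with basis $w_1,\dots,w_s$ meets a subspace with basis $h_1,\dots,h_r$ exactly when
\[
(w_1\wedge\dots\wedge w_s)\wedge h_1\wedge\dots\wedge h_r=0.
\]
This is one linear equation in $w_1\wedge\dots\wedge w_s$. Any $rs$ such equations have a common solution on the Grassmannian.
\end{proof}

Lemmas~\ref{lem:trans} and~\ref{lem:closed} prove Theorem~\ref{thm:main}(b).

\section{Constructions based on the moment curve}\label{sec:constr}

A subspace $C\le\F^m$ of rank $r$ is an \emph{MDS code} if each of its nonzero vectors has fewer than $r$ zero coordinates. If $\alpha_0,\dots,\alpha_{m-1}\in\F$ are distinct, the Reed--Solomon code
\begin{equation}\label{eq:RS}
C=\{(p(\alpha_0),\dots,p(\alpha_{m-1})):p\in\F[X],\ \deg p<r\}
\end{equation}
is an example. We multiply $C$ coordinatewise by the points $a(t)=(1,t,\dots,t^{m-1})$ of the moment curve, and set
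\[
H(t)=\{(c_0,c_1t,\dots,c_{m-1}t^{m-1}):c\in C\}\quad(t\ne0),
\qquad
H(0)=\langle e_0,\dots,e_{r-1}\rangle.
\]

\begin{theorem}\label{thm:design}
If $C$ is an MDS code, then $(H(t))_{t\in\F}$ is an $r$-uniform strong $(s,rs)$ subspace design.
\end{theorem}
\begin{proof}
Suppose that $W$ has rank $s$ and that $\sum_{t\in T}\rank(W\cap H(t))>rs$ for a finite set $T\subseteq\F$. For vectors $w_t\in W\cap H(t)$, $t\in T$, put
\[
g_j=\sum_{t\in T}t^jw_t\in W\qquad(j=0,1,2,\dots;\ 0^0=1).
\]
Since $W^r$ has rank only $rs$, we can choose the $w_t$, not all zero, so that
\[
g_0=\dots=g_{r-1}=0.
\]
Some $g_j$ is nonzero. Otherwise $\sum_t p(t)w_t=0$ for every polynomial $p$, and interpolation gives $w_t=0$ for each $t$.

Write the $g_j$ as the rows of an array $(g_{j,i})$, and let $i+j=n$ be the first anti-diagonal with a nonzero entry. Then $n\ge r$, so $w_0$, which affects only entries with $j=0$ and $i<r$, contributes nothing to it. For $t\neq0$ write $w_t=(c_{t,i}t^i)_i$ with $c_t\in C$, and put $z=\sum_{t\ne0}t^nc_t\in C$. The entries of our anti-diagonal are
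\[
g_{n-i,\,i}=\sum_{t\ne0}t^{n-i}c_{t,i}t^i=z_i\qquad(0\le i\le\min\{n,m-1\}).
\]
Thus $z\ne0$, and $z$ has fewer than $r$ zero coordinates. This forces $n\ge m$, since otherwise the anti-diagonal would cross all $r$ zero rows. So it contains all $m$ coordinates of $z$, at least $s+1$ of which are nonzero.

Whenever $z_i\ne0$, the minimality of $n$ shows that the first nonzero coordinate of $g_{n-i}$ is in position $i$. These rows are therefore independent, and there are at least $s+1$ of them in $W$, a contradiction.
\end{proof}

\begin{remark}\label{rem:distinct}
The subspaces $H(t)$ are distinct. Up to a scalar, $C$ has exactly one nonzero vector $c$ whose last $r-1$ coordinates vanish, and $c_0c_1\ne0$. For $t\ne0$, the corresponding vector $x$ of $H(t)$ determines $t$ through $x_1/x_0=tc_1/c_0$. Only $H(0)$ contains $e_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
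We have $|\F|\ge rs+1\ge r+s$, so the code~\eqref{eq:RS} exists. By Theorem~\ref{thm:design}, any $rs+1$ of the subspaces $H(t)$ have no transversal. By Lemma~\ref{lem:trans} they are higgledy-piggledy.
\end{proof}

\begin{remark}
The MDS condition is also necessary. If a nonzero $c\in C$ vanishes on a set of $r$ coordinates, then the subspace of all vectors vanishing there has rank $s$ and meets $H(t)$ for every $t\ne0$. Since $C$ is an MDS code exactly when none of its Pl\"ucker coordinates is zero, we recover the criterion of~\cite[Lemma~27 and Corollary~28]{FS16}.
\end{remark}

\subsection{Dual constructions}

\begin{corollary}\label{cor:dual}
If $C$ is an MDS code, then $(H(t)^\perp)_{t\in\F}$ is an $s$-uniform strong $(r,rs)$ subspace design.
\end{corollary}
\begin{proof}
Every subspace of rank $r$ is $W^\perp$ for some $W$ of rank $s$, and
\[
\rank(W^\perp\cap H(t)^\perp)=m-\rank(W+H(t))=\rank(W\cap H(t)).\qedhere
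\]
\end{proof}

\subsection{Tangents, diverted tangents and secants}

Each construction of~\cite{FS16} corresponds to a choice of $C$.

\paragraph{Tangents.}
In characteristic $0$ or at least $m$, take $\alpha_i=i$ in~\eqref{eq:RS}. The polynomial $X(X-1)\cdots(X-j+1)$ gives the vector $t^ja^{(j)}(t)$. Hence $H(t)=\langle a(t),a'(t),\dots,a^{(r-1)}(t)\rangle$, and this also holds at $t=0$. The dual family is the Guruswami--Kopparty design from multiplicity codes.

\paragraph{Diverted tangents.}
In~\cite[Section~3.3]{FS16} a matrix depending on a parameter is tuned so that all its $r\times r$ minors are nonzero. Its row space is then an MDS code, and Theorem~\ref{thm:design} applies. The aim there is to reach the strong parameter $rs$ in small characteristic. For that purpose the code~\eqref{eq:RS} is enough, and it needs only $|\F|\ge m$.

\paragraph{Secants.}
If $|\F|>m$, choose $\omega\ne0$ of multiplicative order at least $m$ and take $\alpha_i=\omega^i$. The polynomial $X^j$ gives the vector $a(\omega^jt)$, so $H(t)=\langle a(t),a(\omega t),\dots,a(\omega^{r-1}t)\rangle$ for $t\ne0$. The dual family is the Guruswami--Kopparty design from folded Reed--Solomon codes. It therefore has weak parameter $rs$, as shown in~\cite{FS16}, and even strong parameter $rs$, as shown in~\cite{FG}.

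\section*{Summary}

Over every field with at least $r+s$ elements, Theorem~\ref{thm:design} gives an $r$-uniform strong $(s,rs)$ subspace design in $\F^{r+s}$ with $|\F|$ members, and Corollary~\ref{cor:dual} gives its dual. This covers all the weak and strong designs whose existence is listed in the summary of~\cite{FS16}. When $|\F|>rs$, any $rs+1=(k+1)(d-k)+1$ members are higgledy-piggledy.

In the other direction, Lemmas~\ref{lem:L} and~\ref{lem:closed} show that an $r$-uniform weak $(s,A)$ design in $\F^{r+s}$ with more than $A$ members has $A\ge L$ over every field, and $A\ge rs$ over an algebraically closed field.

\subsection*{Open questions}

We do not know whether $rs+1$ higgledy-piggledy subspaces always exist when $r+s<|\F|\le rs$; see Remark~\ref{rem:field}. The argument above also leaves open the exact minimum over fields that are not algebraically closed.

\end{document}
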